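\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\F}{\mathbb F}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{A short proof of the Sylow reduction for Cayley graphs\\ on abelian groups of cube-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobson asked whether, under an imprimitivity hypothesis, the isomorphism problem for Cayley digraphs on an abelian group $G$ of cube-free order reduces to the Sylow subgroups of $G$. Wu, Qin, Yu and Gao recently proved that it does: if $f$ is an isomorphism between colored binary Cayley structures on $G$ and $\langle G_L,f^{-1}G_Lf\rangle$ has a complete sequence of block systems, then some isomorphism between them acts on each Sylow subgroup separately. We give a short elementary proof of this theorem and of the accompanying results on product decompositions and solving sets. The main tools are Sylow's theorem and the Frobenius map. The proof needs no characters, cyclotomic fields or theory of solvable groups, and it treats all primes and all types of Sylow subgroup at once.
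\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite abelian group, written additively. For $S\subseteq G$, the Cayley digraph $\Cay(G,S)$ has an arc from $x$ to $x+s$ for all $x\in G$ and $s\in S$; loops are allowed. It is preserved by the group $G_L$ of translations $L_g\colon x\mapsto g+x$. We write $G_p$ for the Sylow $p$-subgroup of $G$ and let $\prod_p\Sym(G_p)$ act coordinatewise on $G=\prod_pG_p$. An isomorphism belonging to this group is a \emph{Sylow coordinate isomorphism}. Automorphisms of $G$ act coordinatewise, so such isomorphisms suffice when $G$ is a \emph{DCI-group}, that is, when any two isomorphic Cayley digraphs on $G$ are related by an automorphism of $G$.

The early work on isomorphisms of Cayley graphs is surveyed by Li~\cite{li}. Muzychuk established the DCI property for cyclic groups of square-free order~\cite{muz95} and later settled the isomorphism problem for all circulant graphs~\cite{muz04}. Kov\'acs et al.~\cite{kmprs} established the DCI property for $C_p\times C_n$ and $C_p^2\times C_q^2$, where $n$ is square-free and $p\ne q$ are primes. It is conjectured that a direct product of DCI-groups of coprime orders is always a DCI-group; see P\'alfy~\cite{palfy}. Dobson~\cite{dob14,dob18} obtained reductions to Sylow subgroups under imprimitivity hypotheses and arithmetic conditions on the primes dividing $|G|$. He asked whether the arithmetic conditions can be dropped when $|G|$ is \emph{cube-free}, that is, not divisible by the cube of a prime.

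\begin{problem}[Dobson~\cite{dob18}]\label{prob}
Let $G$ be abelian of cube-free order, and consider isomorphisms $f$ between Cayley digraphs on $G$ such that $\langle G_L,f^{-1}G_Lf\rangle$ has a complete sequence of normal block systems. Can the isomorphism problem in this setting be reduced to the Sylow subgroups of $G$?
\end{problem}

Wu, Qin, Yu and Gao~\cite{wqyg} showed that the answer is yes. Our purpose is to give a simpler proof of their results, which we state after fixing the terminology.

A \emph{complete sequence of block systems} for a transitive group $K\le\Sym(\Omega)$ is a chain $\calB_0\prec\dots\prec\calB_t$ of $K$-invariant partitions, each refining the next, which runs from the partition into singletons to $\{\Omega\}$ and in which consecutive block sizes have prime ratio. We do not need to assume that the block systems are normal. For $f\in\Sym(G)$ we put
\[
 K_f=\langle G_L,\,f^{-1}G_Lf\rangle .
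\]

A \emph{colored binary structure} $X$ on $G$ is a family $(E_c)_{c\in\calC}$ of subsets of $G^2$, indexed by a finite set of colors. We write $X(x,y)=\{c:(x,y)\in E_c\}$. The image $fX$ of $X$ under $f\in\Sym(G)$ is defined by $(fX)(f(x),f(y))=X(x,y)$, and $f$ is an \emph{isomorphism} from $X$ to $Y$ if $fX=Y$. Thus isomorphisms always preserve colors. If $G_L\le\Aut(X)$, then $X$ is a \emph{colored binary Cayley structure}, or briefly a \emph{Cayley structure}.

The \emph{fibers} of a product $A\times H$ are the sets $A\times\{h\}$. A permutation is \emph{fiber-preserving} if it permutes the fibers. It then has the form $(a,h)\mapsto(\beta_h(a),\tau(h))$ with $\beta_h\in\Sym(A)$ and $\tau\in\Sym(H)$. If every $\beta_h$ equals $\alpha$, we denote it by $\alpha\times\tau$. The first result splits off one Sylow subgroup.

\begin{theorem}[Wu et al.~\cite{wqyg}]\label{thm:product}
Let $G=A\times H$ be a finite abelian group, where $|H|\in\{q,q^2\}$ for a prime $q\nmid|A|$. Let $f\colon X\to Y$ be a fiber-preserving isomorphism of Cayley structures on $G$. Then the coset $fK_f$ contains a map $(a,h)\mapsto(\beta_h(a),\tau(h))$ such that $\beta_{h_0}\times\tau$ is an isomorphism from $X$ to $Y$ for every $h_0\in H$.
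\end{theorem}

In~\cite{wqyg} the same coset is written as $\langle G_L,fG_Lf^{-1}\rangle f$. Splitting off the Sylow subgroups one at a time leads to the main theorem.

\begin{theorem}[Wu et al.~\cite{wqyg}]\label{thm:main}
Let $G$ be an abelian group of cube-free order, and let $f\colon X\to Y$ be an isomorphism of Cayley structures on $G$. If $K_f$ has a complete sequence of block systems, then there is a Sylow coordinate isomorphism from $X$ to $Y$.
\end{theorem}

A subset of $\Sym(G)$ is a \emph{solving set} for a Cayley structure $X$ if it contains an isomorphism from $X$ to each Cayley structure on $G$ isomorphic to $X$. It is \emph{universal} if this holds for every $X$. Cayley digraphs are the Cayley structures with one color.

\begin{theorem}[Wu et al.~\cite{wqyg}]\label{thm:solving}
Let $X$ be a Cayley digraph on an abelian group $G$ of cube-free order. Assume that each Cayley digraph on $G$ isomorphic to $X$ equals $fX$ for some $f$ such that $K_f$ has a complete sequence of block systems. If $S_p$ is a universal solving set for $G_p$ for each prime $p$ dividing $|G|$, then $\prod_pS_p$ is a solving set for $X$.
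\end{theorem}

Most of the work in~\cite{wqyg} goes into Theorem~\ref{thm:product}. That proof takes Fourier transforms over $A$, establishes a rigidity lemma for monomial matrices over cyclotomic fields, and analyzes $C_{q^2}$ and $C_q^2$ separately inside the Sylow subgroups of $\Sym(H)$. We replace these steps by one observation. If Sylow's theorem is applied in $K_f$ itself, and not only in its action on the fibers, then all the maps $\beta_h$ can be made to agree at one point. A Cayley structure is determined by the colors at a single vertex, so this lets us compare the $\beta_h$ directly (Lemma~\ref{lem:point}). For Theorem~\ref{thm:main}, the proof in~\cite{wqyg} also relies on Dobson's solvability theorem~\cite{dob14} and on Hall's theorem. We avoid both by sorting the primes in the sequence of block systems (Lemma~\ref{lem:sort}).

\begin{remark}
Several ingredients come from earlier work. The computation in Lemma~\ref{lem:schur} is Schur's multiplier argument (see~\cite[Theorem~23.9]{wielandt}) in the form used in~\cite[Lemma~3.1]{wqyg}; we apply it to conjugates of translations instead of to $f$. The use of a central translation, the induction on the smallest prime, and the recoloring argument of Section~\ref{sec:main} also follow~\cite{wqyg}. Block systems ordered by their primes occur for cyclic groups in Muzychuk~\cite{muz99}. Producing a common block system by Sylow conjugation is a known technique~\cite[Section~4]{dmms}, and an exchange of two primes like the one in Lemma~\ref{lem:sort} is used by Dobson and Morris~\cite[Lemma~4.4 and Section~5]{dm}.
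\end{remark}

Section~\ref{sec:prelim} contains the preliminaries, including the sorting lemma. Theorem~\ref{thm:product} is proved in Section~\ref{sec:product}, and Theorems~\ref{thm:main} and~\ref{thm:solving} in Section~\ref{sec:main}. Section~\ref{sec:conclusion} records where the hypotheses are used.

\section{Preliminaries}\label{sec:prelim}

All groups are finite, and permutations are composed from right to left. If a permutation group $R$ preserves a partition $\calB$, then $\fix_R(\calB)$ denotes the subgroup fixing every block setwise. We use two textbook facts.

\begin{lemma}[Sylow's theorem]\label{lem:sylow}
If $U$ and $V$ are $p$-subgroups of a group $K$, then $\langle U,\kappa^{-1}V\kappa\rangle$ is a $p$-group for some $\kappa\in K$.
\end{lemma}

\begin{lemma}[see Wielandt~\cite{wielandt}]\label{lem:abelian}
Let $R\le\Sym(\Omega)$ be transitive and abelian.
\begin{enumerate}
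\item $R$ is regular and is its own centralizer in $\Sym(\Omega)$.
\item The blocks of any $R$-invariant partition $\calB$ are the orbits of $\fix_R(\calB)$.
\end{enumerate}
\end{lemma}

Part~(ii) holds because the stabilizer of a block is transitive on that block, and these stabilizers are conjugate in $R$, hence equal.

We shall often replace $f\in\Sym(G)$ by $g=f\kappa$ with $\kappa\in K_f$. Since $g^{-1}G_Lg=\kappa^{-1}(f^{-1}G_Lf)\kappa$, we have $K_g\le K_f$ and $gK_g\subseteq fK_f$. If $f\colon X\to Y$ is an isomorphism of Cayley structures, then $K_f\le\Aut(X)$, so every element of $fK_f$ is an isomorphism from $X$ to $Y$.

For a prime $p$, let $G_{>p}$ be the product of the Sylow subgroups of $G$ for the primes greater than $p$. It is the only subgroup of $G$ of its order. Call a permutation of $G$ \emph{triangular} if it permutes the cosets of $G_{>p}$ for every prime $p$. The triangular permutations form a group containing $G_L$. Hence, if $f$ is triangular, so is every element of $fK_f$. The same holds for fiber-preserving permutations.

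\begin{lemma}\label{lem:sort}
Let $G$ be abelian and let $f\in\Sym(G)$. If $K_f$ has a complete sequence of block systems, then $fK_f$ contains a triangular permutation.
\end{lemma}

\begin{proof}
Choose $g\in fK_f$ and a complete sequence $\calB_0\prec\dots\prec\calB_t$ for $K_g$, with block sizes $m_0,\dots,m_t$, so that $\sum m_i$ is as large as possible. We claim that the primes $m_i/m_{i-1}$ are nonincreasing.

Suppose instead that $q=m_i/m_{i-1}$ is less than $p=m_{i+1}/m_i$. Put $R=G_L$ and $T=g^{-1}G_Lg$, and let $U$ and $V$ be the Sylow $p$-subgroups of $\fix_R(\calB_{i+1})$ and $\fix_T(\calB_{i+1})$. Replacing $g$ by $g\kappa$ with $\kappa\in K_g$ keeps the sequence invariant and replaces $V$ by $\kappa^{-1}V\kappa$. By Lemma~\ref{lem:sylow} we may therefore assume that $\langle U,V\rangle$ is a $p$-group.

Each block of $\calB_{i+1}$ contains $pq$ blocks of $\calB_{i-1}$. By Lemma~\ref{lem:abelian}, both $\fix_R(\calB_{i+1})$ and $\fix_T(\calB_{i+1})$ induce regular groups on these $pq$ blocks. So all orbits of $U$ and of $V$ on $\calB_{i-1}$ have length $p$. The length of an orbit of $\langle U,V\rangle$ on $\calB_{i-1}$ is a power of $p$ and is at most $pq<p^2$. Hence $U$ and $V$ have the same orbits on $\calB_{i-1}$. Since $U\trianglelefteq R$ and $V\trianglelefteq T$, these orbits are permuted by $K_g=\langle R,T\rangle$. Merging the blocks in each orbit gives a $K_g$-invariant partition between $\calB_{i-1}$ and $\calB_{i+1}$ with block size $pm_{i-1}>m_i$. Substituting it for $\calB_i$ gives a complete sequence with a larger sum. This contradiction proves the claim.

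By the claim, for each prime $p$ there is an $i$ with $m_i=|G_{>p}|$. As $\calB_i$ is $K_g$-invariant, both $\calB_i$ and $g(\calB_i)$ are $G_L$-invariant. By Lemma~\ref{lem:abelian}(ii), each is the coset partition of a subgroup of order $m_i$, which must be $G_{>p}$. Thus $g$ is triangular.
\end{proof}

Finally, let $X$ be a Cayley structure on a product $A\times H$ of abelian groups. For $d\in H$, the \emph{slice} $X_d$ is the Cayley structure on $A$ given by
\[
 X_d(a,b)=X\bigl((a,h),(b,h+d)\bigr),
\]
where the right-hand side does not depend on $h$. If $Y$ is another Cayley structure on $A\times H$, then a permutation $(a,h)\mapsto(\beta_h(a),\tau(h))$ is an isomorphism from $X$ to $Y$ exactly when
\begin{equation}\label{eq:iso}
 X_{k-h}(a,b)=Y_{\tau(k)-\tau(h)}\bigl(\beta_h(a),\beta_k(b)\bigr)
 \qquad(a,b\in A,\ h,k\in H).
\end{equation}
In particular, $\alpha\times\tau$ is an isomorphism from $X$ to $Y$ exactly when
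\begin{equation}\label{eq:prod}
 \alpha X_{k-h}=Y_{\tau(k)-\tau(h)}\qquad(h,k\in H).
\end{equation}

\section{Proof of Theorem~\ref{thm:product}}\label{sec:product}

In this section $G=A\times H$ is abelian, $H$ is a $q$-group for a prime $q\nmid|A|$, and $X,Y$ are Cayley structures on $G$. The two lemmas require no bound on $|H|$.

\begin{lemma}\label{lem:schur}
If $\gamma(a,h)=(\gamma_h(a),h)$ is an automorphism of $X$, then $\gamma_h\in\Aut(X_d)$ for all $h,d\in H$.
\end{lemma}

\begin{proof}
Fix $d\in H$ and a color $c$, and let $S=\{s\in A:c\in X_d(0,s)\}$. The arcs of $\Cay(G,S\times\{d\})$ are the pairs $((a,h),(b,h+d))$ of color $c$ in $X$, so $\gamma$ preserves this digraph. Its adjacency matrix is $M=\sum_{s\in S}M_{(s,d)}$, where $M_x$ is the permutation matrix with ones in the positions $(u,u+x)$, $u\in G$.

The integer $m=|H|^{\varphi(|A|)}$, where $\varphi$ is Euler's function, is a power of $q$, is divisible by $|H|$, and is congruent to $1$ modulo $|A|$. The matrices $M_x$ commute, since $M_xM_y=M_{x+y}$. Over $\F_q$ we therefore have
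\[
 M^m=\sum_{s\in S}M_{(ms,md)}=\sum_{s\in S}M_{(s,0)},
\]
which is the adjacency matrix of $\Cay(G,S\times\{0\})$. The permutation matrix of $\gamma$ commutes with $M$ and hence with $M^m$, so $\gamma$ preserves this digraph too. Restricting to the fiber $A\times\{h\}$ shows that $\gamma_h$ preserves $\Cay(A,S)$, which is the relation of color $c$ in $X_d$.
\end{proof}

\begin{lemma}\label{lem:point}
Let $f(a,h)=(\beta_h(a),\tau(h))$ be an isomorphism from $X$ to $Y$. Suppose that there are $a_0,a_1\in A$ with $\beta_h(a_0)=a_1$ for all $h\in H$. Then
\[
 \beta_hX_{k-h}=Y_{\tau(k)-\tau(h)}=\beta_kX_{k-h}\qquad(h,k\in H).
\]
\end{lemma}

\begin{proof}
For $t\in A$, the automorphism $f^{-1}L_{(t,0)}f$ of $X$ sends $(a,h)$ to $(\beta_h^{-1}L_t\beta_h(a),h)$. Lemma~\ref{lem:schur} gives $\beta_h^{-1}A_L\beta_h\le\Aut(X_d)$. In other words, $\beta_hX_d$ is a Cayley structure on $A$ for all $h,d\in H$.

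Now fix $h,k$, and put $d=k-h$ and $e=\tau(k)-\tau(h)$. Setting first $b=a_0$ and then $a=a_0$ in~\eqref{eq:iso}, we obtain
\begin{align*}
 Y_e(\beta_h(a),a_1)&=X_d(a,a_0)=(\beta_hX_d)(\beta_h(a),a_1)&&(a\in A),\\
 Y_e(a_1,\beta_k(b))&=X_d(a_0,b)=(\beta_kX_d)(a_1,\beta_k(b))&&(b\in A).
\end{align*}
Thus $Y_e$ agrees with $\beta_hX_d$ on all pairs ending at $a_1$, and with $\beta_kX_d$ on all pairs starting at $a_1$. All three structures are invariant under translations, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $Q\le G_L$ be the group of translations by $\{0\}\times H$. By Lemma~\ref{lem:sylow}, after replacing $f$ by an element of $fK_f$, we may assume that $P=\langle Q,f^{-1}Qf\rangle$ is a $q$-group. Write $f(a,h)=(\beta_h(a),\tau(h))$. We show that this map has the required property.

The orbits of $P$ on $G$ have $q$-power lengths, each at least $|H|$. Their sum $|A||H|$ is not divisible by $q|H|$, so some orbit has length exactly $|H|$. This orbit is both an orbit $\{a_0\}\times H$ of $Q$ and an orbit $f^{-1}(\{a_1\}\times H)$ of $f^{-1}Qf$. Hence $\beta_h(a_0)=a_1$ for all $h$, and Lemma~\ref{lem:point} applies.

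On the set of fibers, $P$ induces the nontrivial $q$-group $\langle H_L,\tau^{-1}H_L\tau\rangle$. Take a nonidentity element of its center. By Lemma~\ref{lem:abelian}(i) this element lies in both $H_L$ and $\tau^{-1}H_L\tau$, so it equals $L_v=\tau^{-1}L_w\tau$ for some $v,w\in H$ with $v\ne0$. That is,
\begin{equation}\label{eq:central}
 \tau(h+v)=\tau(h)+w\qquad(h\in H).
\end{equation}

Fix $d\in H$ and put $F(h)=Y_{\tau(h+d)-\tau(h)}$. Lemma~\ref{lem:point} gives
\[
 F(h)=\beta_hX_d=\beta_{h+d}X_d\qquad(h\in H),
\]
so $F(h+d)=F(h)$. By~\eqref{eq:central}, also $F(h+v)=F(h)$. If $d\notin\langle v\rangle$, then $v$ and $d$ generate $H$ because $|H|\le q^2$, and so $F$ is constant. If $d=jv$ for an integer $j$, then $F(h)=Y_{jw}$ by~\eqref{eq:central}, and again $F$ is constant. Therefore
\[
 \beta_{h_0}X_d=F(h_0)=F(h)=Y_{\tau(h+d)-\tau(h)}\qquad(h_0,h\in H).
\]
Since $d$ was arbitrary, \eqref{eq:prod} shows that $\beta_{h_0}\times\tau$ is an isomorphism from $X$ to $Y$ for every $h_0$.
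\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:solving}}\label{sec:main}

Both proofs change one factor of a product isomorphism while keeping the other. The following restatement of~\eqref{eq:prod} allows this.

\begin{lemma}\label{lem:recolor}
Let $X,Y$ be Cayley structures on an abelian group $A\times H$, and let $\tau\in\Sym(H)$. There are Cayley structures $X^*,Y^*$ on $A$ such that, for every $\alpha\in\Sym(A)$, we have $(\alpha\times\tau)X=Y$ if and only if $\alpha X^*=Y^*$.
\end{lemma}

\begin{proof}
Use the color set $\calC\times H^2$. Give a pair the color $(c,h,k)$ in $X^*$ if it has color $c$ in $X_{k-h}$, and in $Y^*$ if it has color $c$ in $Y_{\tau(k)-\tau(h)}$. Then $\alpha X^*=Y^*$ is equivalent to~\eqref{eq:prod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sort}, there is a triangular isomorphism from $X$ to $Y$. It thus suffices to prove the following statement by induction on $|G|$: if two Cayley structures $X,Y$ on an abelian group $G$ of cube-free order have a triangular isomorphism $f\colon X\to Y$, then they have a Sylow coordinate isomorphism.

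This is trivial if $|G|$ has at most one prime divisor. Otherwise let $q$ be the smallest prime divisor, and write $G=A\times H$ with $A=G_{>q}$ and $H=G_q$. Being triangular, $f$ is fiber-preserving. Theorem~\ref{thm:product} provides a map $g(a,h)=(\beta_h(a),\tau(h))$ in $fK_f$ such that $\beta_0\times\tau$ is an isomorphism from $X$ to $Y$. Like every element of $fK_f$, the map $g$ is triangular. Since $A_{>p}=G_{>p}$ for $p\ge q$ and $A_{>p}=A$ for $p<q$, restricting $g$ to $A\times\{0\}$ shows that $\beta_0$ is triangular on $A$.

Thus $\beta_0$ is a triangular isomorphism between the structures $X^*$ and $Y^*$ of Lemma~\ref{lem:recolor}. By induction there is a Sylow coordinate isomorphism $\alpha\colon X^*\to Y^*$. Then $\alpha\times\tau$ is a Sylow coordinate isomorphism from $X$ to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solving}]
Let $Y$ be a Cayley digraph on $G$ isomorphic to $X$. Theorem~\ref{thm:main} gives an isomorphism $\prod_ps_p\colon X\to Y$ with $s_p\in\Sym(G_p)$. Fix $p$, and apply Lemma~\ref{lem:recolor} with $A=G_p$, $H=\prod_{r\ne p}G_r$ and $\tau=\prod_{r\ne p}s_r$. Then $s_pX^*=Y^*$, so the universal solving set $S_p$ contains some $s'_p$ with $s'_pX^*=Y^*$. Replacing $s_p$ by $s'_p$ gives another isomorphism from $X$ to $Y$ and leaves the other factors unchanged. Doing this for each $p$ in turn produces an isomorphism in $\prod_pS_p$.
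\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved all three theorems of~\cite{wqyg}, and with them the positive answer to Problem~\ref{prob}, from elementary group theory. Each of the two main hypotheses enters at a single place. The complete sequence of block systems serves only to produce a triangular isomorphism. The bound $|H|\le q^2$ serves only to ensure that a nonzero element $v$ and an element outside $\langle v\rangle$ generate $H$. Since the induction never splits off the Sylow subgroup for the largest prime, that subgroup may be any abelian group of prime-power order.

\end{document}
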